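\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Sharp Entropy Decay with Nonlinear Drift]{Sharp Entropy Decay in Defective Fokker-Planck Equations with Nonlinear Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnold, Einav and W\"ohrer showed that the $p$-entropies, $1<p\le 2$, of a Fokker-Planck equation with linear drift decay like $(1+t^{2n})e^{-2\mu t}$. We prove this law for possibly degenerate equations with a nonlinear Lipschitz drift that is stable at infinity. The estimate is linear in the initial entropy and has a matching lower bound; $\mu$ and $n$ are now the spectral gap and the defect of the Fokker-Planck operator. At $p=1$ the law can fail, because $\mu$ competes with the rate at which the drift returns from infinity. For asymptotically linear drifts we find the exact order of decay at $p=1$ as well, and show that the two defects can add up when the two rates coincide. We also prove a formula for the exponential rate of the $p$-entropies, $1\le p\le2$, of an arbitrary Markov semigroup.
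\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
This work concerns the speed of convergence to equilibrium in
\begin{equation}\label{eq:FP}
\partial_t f=Lf:=\operatorname{div}\big(\D\nabla f+b(x)f\big),\qquad t>0,\ x\in\R^d,
\end{equation}
where $\D$ is a constant symmetric matrix and the initial datum $f_0$ is a probability density. By the solution we always mean the law of the associated diffusion process. The distance to the unit mass equilibrium $f_\infty$ is measured by the \textit{$p$-entropies}
\[
e_p(f|f_\infty):=\int_{\R^d}\psi_p\Big(\frac f{f_\infty}\Big)f_\infty\,dx,\qquad
\psi_p(y):=\begin{cases}\frac{y^p-p(y-1)-1}{p(p-1)},&1<p\le2,\\[2pt] y\log y-y+1,&p=1.\end{cases}
\]
The best estimate that is linear in the initial entropy is recorded by the following quantity.

\begin{definition}
The \textit{contraction coefficient} of the $p$-entropy is
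\[
\eta_p(t):=\sup\Big\{\frac{e_p(f(t)|f_\infty)}{e_p(f_0|f_\infty)}\ \Big|\ 0<e_p(f_0|f_\infty)<\infty\Big\}.
\]
\end{definition}

By the \textit{defect} of a set of eigenvalues we mean the size of the largest associated Jordan block, minus one. Our starting point is the main theorem of \cite{AEW22}.

\begin{theorem}[Arnold, Einav, W\"ohrer]\label{thm:AEW}
Let $\D$ be positive definite and $b(x)=\C x$. Assume that the least real part $\mu$ of the eigenvalues of $\C$ is positive, and let $n$ be the defect of the eigenvalues with that real part. For $1<p\le 2$, $\epsilon>0$ and $E:=e_p(f_0|f_\infty)$,
\[
e_p(f(t)|f_\infty)\le \mathcal C_{p,\epsilon}\max\Big(E,\,[p(p-1)E+1]^{\frac2p(1+\epsilon(2-p))}\Big)(1+t^{2n})e^{-2\mu t}.
\]
When $p=2$ the maximum can be replaced by $E$.
\end{theorem}

Linear drifts are well understood. Arnold and Erb \cite{AE} found the exponential rate, and degenerate diffusion is treated in \cite{AEW18,AEW23}. Monmarch\'e \cite{Mon} proved $\eta_1(t)\le c(1+t^{2n})e^{-2\mu t}$ with a $\Gamma$-calculus that covers all admissible entropies. Arnold, Schmeiser and Signorello \cite{ASS} showed that $\eta_2(t)=\norm{e^{-\C t}}^2$ in coordinates where $f_\infty$ is the standard Gaussian.

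For nonlinear drifts $f_\infty$ is in general not explicit, and the results we know of are coarser. Wang \cite{Wang} obtained compactness and entropy decay at some exponential rate for globally dissipative degenerate equations. Huang, Kopfer, Monmarch\'e and Ren \cite{HKMR} proved exponential entropy decay for partially dissipative kinetic equations. For kinetic equations with a convex potential, Lu \cite{Lu} found a rate of the optimal order of magnitude. The $L^2$ rate itself passes to the entropy when $f_0/f_\infty$ is bounded above and below (see, for instance, \cite{FLLX}), but then the constant depends on these bounds. Our aim is to find the exact exponential rate of $\eta_p$, and its polynomial correction, for nonlinear drifts.

\subsection{Main Results}
Let $\Phi_t$ be the flow of $\dot x=-b(x)$, where $b$ has Lipschitz constant $\ell$. As a substitute for $\norm{e^{-\C t}}$ and its decay rate we use
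\[
\alpha(t):=\limsup_{|x|\to\infty}\frac{|\Phi_t(x)|}{|x|},\qquad \kappa:=-\lim_{t\to\infty}\frac{\log\alpha(t)}t .
\]
The function $\alpha$ is submultiplicative and $e^{-\ell t}\le\alpha(t)\le e^{\ell t}$. Hence the limit exists and $\alpha(t)\ge e^{-\kappa t}$. Our conditions are:
\begin{enumerate}[(A)]
\item $\D$ is positive semi-definite and $b$ is globally Lipschitz.
\item $\kappa>0$.
\item There is a matrix $\C$ such that $b(x)-\C x\in\operatorname{ran}\D$ for all $x$, and $\ker\D$ contains no non-trivial $\C^T$-invariant subspace.
\end{enumerate}
For $b(x)=\C x$ these are the conditions of \cite{AE,AEW22}. Condition (C) holds whenever $\D$ is positive definite, and for kinetic equations with any force. No gradient structure, monotonicity or smallness is assumed.

We write $\jb x:=(1+|x|^2)^{1/2}$ and $\Pi f:=f_\infty\int f\,dx$. The letter $c$ denotes positive constants that may change from line to line, but never depend on $t$ or on the initial datum. We write $F\asymp G$ if $c^{-1}G(t)\le F(t)\le cG(t)$ for all $t\ge0$.

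\begin{theorem}\label{thm:main}
Assume {\rm(A)--(C)}. Then \eqref{eq:FP} has a unique unit mass equilibrium $f_\infty$. The spectrum of $-L$ on the zero mass functions in $L^2(\R^d,f_\infty^{-1})$ is non-empty and discrete, and has a least real part $\mu>0$. Let $n$ be the defect of the eigenvalues with real part $\mu$. Then for every $1<p\le2$
\[
e_p(f(t)|f_\infty)\le c_p\,(1+t^{2n})e^{-2\mu t}\,e_p(f_0|f_\infty),\qquad t\ge0 .
\]
This is optimal up to the constant:
\begin{equation}\label{eq:main}
\eta_p(t)\asymp\norm{e^{Lt}-\Pi}^2_{L^2(f_\infty^{-1})}\asymp(1+t)^{2n}e^{-2\mu t}.
\end{equation}
\end{theorem}

The Boltzmann entropy behaves differently. We call $b$ \textit{asymptotically linear} if
\begin{equation}\label{eq:AL}
|b(x)-\A x|\le c\jb x^{\beta}\quad\text{for some matrix $\A$ and some }0\le\beta<1 .
\end{equation}
In that case $\Phi_t(x)=e^{-\A t}x+O(\jb x^\beta)$ for fixed $t$, so $\alpha(t)=\norm{e^{-\A t}}$. Thus $\kappa$ is the least real part of the eigenvalues of $\A$, and
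\begin{equation}\label{eq:alpha}
\alpha(t)\asymp(1+t)^me^{-\kappa t},
\end{equation}
where $m$ is the defect of the eigenvalues of $\A$ with real part $\kappa$.

\begin{theorem}\label{thm:boltzmann}
Assume {\rm(A)--(C)}.
\begin{enumerate}[(i)]
\item $-\frac1t\log\eta_1(t)\to2\min(\mu,\kappa)$ as $t\to\infty$. If $\mu<\kappa$, then \eqref{eq:main} also holds for $p=1$.
\item If $b$ is asymptotically linear, then
\begin{equation}\label{eq:L1}
\eta_1(t)\asymp\norm{e^{Lt}-\Pi}^2_{L^1(\jb x dx)} .
\end{equation}
When $\mu>\kappa$ this is of order $(1+t)^{2m}e^{-2\kappa t}$. When $\mu=\kappa$,
\begin{equation}\label{eq:resonance}
c^{-1}(1+t)^{2\max(n,m)}e^{-2\mu t}\le\eta_1(t)\le c\,(1+t)^{2(n+m)}e^{-2\mu t}.
\end{equation}
\item For all integers $n,m\ge0$, each side of \eqref{eq:resonance} is the true order of $\eta_1$ for some smooth, asymptotically linear drift with these defects, $\mu=\kappa=1$ and $\D=\II$.
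\end{enumerate}
\end{theorem}

The estimate in Theorem \ref{thm:main} comes from a result that needs no differential structure. Let $\pi$ be any non-trivial probability measure. A \textit{Markov semigroup} is a semigroup $(P_t)_{t\ge0}$ of positive linear operators on $L^1(\pi)$ with $P_0=\mathrm{Id}$, $P_t1=1$ and $\int P_tu\,d\pi=\int u\,d\pi$. For a probability density $u$ put $e_p(u):=\int\psi_p(u)\,d\pi$, and define $\eta_p$ as before. The contraction of \textit{large} entropies is measured by
\[
\theta_p(t):=\inf\big\{\gamma>0\ \big|\ \exists c_0\ge0:\ e_p(P_tu)\le\gamma\,e_p(u)+c_0\text{ for all densities }u\big\}.
\]
Both $\eta_p$ and $\theta_p$ are submultiplicative, and at most $1$ by Jensen's inequality. So they have rates $\omega(\cdot):=-\lim_{t\to\infty}\frac1t\log(\cdot)\in[0,\infty]$.

\begin{theorem}\label{thm:markov}
For every Markov semigroup, every $1\le p\le2$ and every $0<\nu<\omega(\theta_p)$,
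\begin{equation}\label{eq:markov}
\eta_2(t)\le\eta_p(t)\le c\sup_{0\le s\le t}e^{-\nu s}\eta_2(t-s),\qquad t\ge0 .
\end{equation}
In all cases $\omega(\eta_p)=\min\big(\omega(\eta_2),\omega(\theta_p)\big)$. If $p>1$ and some $P_T$ is compact on $L^2(\pi)$, then $\omega(\theta_p)=\infty$.
\end{theorem}

\begin{remark}
Three comments on these statements:
\begin{itemize}
\item For a linear drift, $\mu$ and $n$ are those of $\C$ by \cite{ASS}. So Theorem \ref{thm:main} contains the estimate of Theorem \ref{thm:AEW}, with the maximum replaced by $E$. Unlike those of \cite{AEW22}, our constants are not explicit.
\item The jump at $p=1$ already occurs for $d=1$, $\D=1$ and $b(x)=x+\Gamma\tanh x$ with $\Gamma$ large. There $\eta_1(t)\asymp e^{-2t}$, while $\eta_p(t)\le c_pe^{-5t/2}$ for all $p>1$ (see \S\ref{sec:example}).
\item Theorem \ref{thm:markov} also gives $\eta_p(t)\asymp e^{-2\mu t}$, $1<p\le2$, for every symmetric Fokker-Planck operator with discrete spectrum. This includes $f_\infty\propto\exp(-\jb x^{s})$ for all $s>1$, although no log-Sobolev inequality holds for $s<2$.
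\end{itemize}
\end{remark}

\subsection{An Outline of the Proofs}
\begin{enumerate}[(i)]
\item We show that $e^{Lt}$ is eventually hyperbounded and compact. This step follows the Harnack inequality method of Wang \cite{Wang}, with condition (B) in place of global dissipativity.
\item As in \cite{AEW22}, we split the solution into a slow part and a fast part. We split by height instead of by eigenspaces, and repeat the splitting at every time step. The bounded pieces decay at the $L^2$ rate and the remaining tail at the rate of $\theta_p$. For $p>1$, $\theta_p$ is a relative of the tail norm of Gong and Wu \cite{GW}. On finite state spaces there is no tail, and the comparison of $\eta_1$ with $\eta_2$ is known \cite{MZ}.
\item For $p=1$ we reduce the problem to fundamental solutions. These follow the drift until they reach a bounded region, and then relax in $L^2$. Each stage can contribute its own polynomial factor. The competition between a spectral gap and the drift at infinity is familiar from weighted $L^1$ theory \cite{GMM}.
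\end{enumerate}

\subsection{The Structure of the Work}
Regularisation and spectral properties are established in \S\ref{sec:properties}. Theorem \ref{thm:markov} is proved in \S\ref{sec:markov}, and the Boltzmann entropy is studied in \S\ref{sec:boltzmann}. These results are combined in \S\ref{sec:proofs}. The examples for Theorem \ref{thm:boltzmann}(iii) occupy \S\ref{sec:example}, and \S\ref{sec:final} lists what remains open. Appendix \ref{app} shows that the spectrum is not empty.

\section{Properties of the Fokker-Planck Equation}\label{sec:properties}
Put $\sigma:=\sqrt{2\D}$ and let $X_t=X^x_t$ solve
\begin{equation}\label{eq:SDE}
dX_t=-b(X_t)\,dt+\sigma\,dB_t,\qquad X_0=x,
\end{equation}
where $B$ is a standard Brownian motion. Gronwall's lemma gives
\begin{equation}\label{eq:gronwall}
|X^x_t-\Phi_t(x)|\le e^{\ell t}\sup_{s\le t}|\sigma B_s| .
\end{equation}

\begin{definition}
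A continuous function $a>0$ on $[0,\infty)$ with $a(0)=1$ and $a(t)\to0$ is an \textit{envelope} if there are $\epsilon,c>0$ such that
\begin{equation}\label{eq:envelope}
\E\,e^{\epsilon|X^x_t|^2}\le c\,e^{c\,a(t)^2|x|^2},\qquad t\ge0,\ x\in\R^d .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:envelope}
Assume {\rm(A)} and {\rm(B)}. Then $e^{-\lambda t}$ is an envelope for every $0<\lambda<\kappa$. If $b$ is asymptotically linear, $(1+t)^me^{-\kappa t}$ is an envelope.
\end{lemma}

\begin{proof}
For integers $j\ge0$ let $\xi_j:=1+\sup_{0\le s\le1}|B_{j+s}-B_j|$, and put
\[
\Xi_t:=\sum_{0\le j\le t}e^{-\lambda(t-j)}\xi_j .
\]
The weights sum to at most $(1-e^{-\lambda})^{-1}$. By Jensen's inequality, $\sup_t\E e^{\epsilon\Xi_t^2}<\infty$ for small $\epsilon$. It therefore suffices to show
\begin{equation}\label{eq:pathwise}
|X^x_t|\le c\big(a(t)|x|+\Xi_t\big).
\end{equation}

Choose an integer $\tau$ with $\alpha(\tau)<e^{-\lambda\tau}$, so that
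\begin{equation}\label{eq:onestep}
|\Phi_\tau(x)|\le e^{-\lambda\tau}|x|+c\qquad\text{for all }x.
\end{equation}
By \eqref{eq:gronwall}, for integers $i\ge0$ and $i\tau\le t<(i+1)\tau$,
\[
|X_{(i+1)\tau}|\le e^{-\lambda\tau}|X_{i\tau}|+c\sum_{i\tau\le j<(i+1)\tau}\xi_j,\qquad
|X_t|\le c|X_{i\tau}|+c\sum_{i\tau\le j\le t}\xi_j .
\]
Iteration gives \eqref{eq:pathwise} with $a(t)=e^{-\lambda t}$.

Now assume \eqref{eq:AL}, let $a(t)=(1+t)^me^{-\kappa t}$, and keep some $\lambda<\kappa$ fixed. We have
\[
X_s=e^{-\A s}x-\int_0^se^{-\A(s-r)}\big(b(X_r)-\A X_r\big)dr+G_s,
\]
where $G$ solves \eqref{eq:SDE} with drift $\A x$ and $G_0=0$. By the first part $|G_s|\le c\,\Xi_s$. Also $e^{-\kappa(t-s)}\Xi_s\le\Xi_t$ for $s\le t$, and $\Xi_t\ge e^{-\lambda}$. Hence the finite random variable $S:=\sup_{s\le t}e^{-\kappa(t-s)}\jb{X_s}$ satisfies
\[
S\le c\big(a(t)|x|+\Xi_t\big)+cS^\beta\int_0^t(1+t-r)^me^{-(1-\beta)\kappa(t-r)}dr .
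\]
The integral is bounded in $t$ and $\beta<1$, so Young's inequality gives \eqref{eq:pathwise}.
\end{proof}

For the rest of this section assume (A)--(C). Then $b(x)=\C x+\sigma r(x)$ with $r$ Lipschitz, and
\[
\W_t:=\int_0^te^{-\C s}\sigma^2e^{-\C^Ts}ds
\]
is positive definite for $t>0$ (see \cite{AE}). By Girsanov's theorem the law of $X^x_t$ is equivalent to a Gaussian of covariance $\W_t$, and so to Lebesgue measure. It follows that there is at most one invariant probability measure. The Krylov-Bogoliubov argument, with \eqref{eq:envelope} at $x=0$, provides one. We denote it by $\pi=f_\infty dx$. It satisfies $f_\infty>0$ a.e.\ and
\begin{equation}\label{eq:gaussian}
\int e^{\epsilon|x|^2}d\pi<\infty\qquad\text{for some }\epsilon>0 .
\end{equation}

From now on $L^q$ and $\norm\cdot_q$ refer to $\pi$, and $L^2_0$ is the subspace of functions of mean zero. Let $w^x_t$ be the density of $X^x_t$ with respect to $\pi$, and put
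\[
Q_tg(x):=\E g(X^x_t),\qquad P_tu:=\int w_t^x\,u(x)\,\pi(dx).
\]
These are mutually adjoint Markov semigroups, strongly continuous on $L^2$. We have $f(t)/f_\infty=P_t(f_0/f_\infty)$ and $w^x_{t+s}=P_sw^x_t=\E\,w_s^{X^x_t}$.

\begin{theorem}\label{thm:regularisation}
There is $K>0$ such that
\begin{equation}\label{eq:kernel_entropy}
e_1(w^x_1)\le K\jb x^2,\qquad x\in\R^d .
\end{equation}
Given an envelope $a$, there is $T\ge1$ such that $P_T$ is compact on $L^2$, is bounded from $L^{4/3}$ to $L^2$, and
\begin{equation}\label{eq:kernel_L2}
\norm{w^x_{t+T}}_2\le c\,e^{c\,a(t)^2|x|^2},\qquad t\ge0,\ x\in\R^d .
\end{equation}
\end{theorem}

\begin{proof}
We first derive the Harnack inequality of \cite{Wang} in our setting. Given $x,y$, let
\[
v(s):=-\sigma e^{-\C^T(1-s)}\W_1^{-1}e^{-\C}(y-x),\qquad \dot z=-\C z+\sigma v,\quad z(0)=y-x .
\]
Then $z(1)=0$ and $|z|+|v|\le c|x-y|$ on $[0,1]$. The process $Y:=X^x+z$ starts at $y$ and solves
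\[
dY=-b(Y)ds+\sigma(dB+\vartheta\,ds),\qquad \vartheta:=v+r(Y)-r(X^x),\qquad|\vartheta|\le c|x-y| .
\]
Let $R:=\exp(-\int_0^1\vartheta\cdot dB-\frac12\int_0^1|\vartheta|^2ds)$. Girsanov's theorem gives $Q_1g(y)=\E[Rg(X_1^x)]$, and $\E R^2\le e^{c|x-y|^2}$. Hence
\[
(Q_1g(y))^2\le e^{c|x-y|^2}Q_1(g^2)(x).
\]
Integrating in $x$ over the unit ball with respect to $\pi$, we find $K$ with $(Q_1g(y))^2\le e^{K\jb y^2}\norm g_2^2$. This says $\norm{w_1^y}_2^2\le e^{K\jb y^2}$. As $e_1(w)\le\log\norm w_2^2$ by Jensen's inequality, \eqref{eq:kernel_entropy} follows.

Fix $q\ge4$ with $K/q\le\epsilon$, where $\epsilon$ is as in \eqref{eq:envelope}. Then
\[
|Q_1g(y)|^q\le\big(Q_1|g|^{q/2}(y)\big)^2\le e^{K\jb y^2}\norm g_q^q,
\]
and therefore
\begin{equation}\label{eq:pointwise}
|Q_{t+1}g(x)|\le\norm g_q\,\E e^{K\jb{X^x_t}^2/q}\le c\,e^{c\,a(t)^2|x|^2}\norm g_q .
\end{equation}
By \eqref{eq:gaussian}, for some large $T_0=t+1$ the right hand side lies in $L^{2q}$. So $Q_{T_0}:L^q\to L^{2q}$ is bounded. It is also compact: if $g_j\to0$ weakly in $L^q$, then \eqref{eq:pointwise} shows that $Q_{T_0}g_j\to0$ pointwise, with a dominating function in $L^{2q}$.

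Interpolation with $Q_{T_0}:L^1\to L^1$ shows that for $2\le s\le q$ the operator $Q_{T_0}$ maps $L^s$ to $L^{s_1}$, where $\frac1{s_1}=\frac1s-\frac1{4q}$. After finitely many steps we obtain $T_1$ such that $Q_{T_1}:L^2\to L^q$ is bounded.

Put $T:=T_0+T_1$. Then $Q_T:L^2\to L^4$ is compact, and duality gives both claims on $P_T$. Applying \eqref{eq:pointwise} to $Q_{T-1}g$ with $g\in L^2$ gives \eqref{eq:kernel_L2}.
\end{proof}

\begin{theorem}\label{thm:spectral}
The spectral assertions of Theorem \ref{thm:main} hold. There is a $P_t$-invariant decomposition $L^2_0=\mathcal V\oplus\mathcal W$ into closed subspaces, with $0<\dim\mathcal V<\infty$, such that
\begin{equation}\label{eq:spectral}
\norm{P_t}_{L^2_0}\asymp\norm{P_t|_{\mathcal V}}\asymp(1+t)^ne^{-\mu t},\qquad\norm{P_t|_{\mathcal W}}\le ce^{-\mu t}.
\end{equation}
\end{theorem}

\begin{proof}
We use the following facts about an eventually compact $C_0$-semigroup \cite[\S IV.3 and Corollary V.3.2]{EN}. The spectrum of its generator consists of eigenvalues of finite algebraic multiplicity, and finitely many lie in any right half-plane. Its growth bound, and that of its restriction to a closed invariant subspace, equals the corresponding spectral bound.

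The growth bound of $P_t$ on $L^2_0$ is not $-\infty$, by Lemma \ref{lem:nonempty}. So the spectrum is non-empty and $\mu$ is well defined. As $w_T^x>0$, Jensen's inequality gives $\norm{Q_Tg}_2<\norm g_2$ for non-constant $g$. A compact operator attains its norm, so $\norm{Q_T}_{L^2_0}<1$ and $\mu>0$.

Let $\mathcal V$ be the spectral subspace of the eigenvalues with real part $-\mu$, and $\mathcal W$ its spectral complement. The growth bound on $\mathcal W$ is less than $-\mu$. The Jordan form on $\mathcal V$ now gives \eqref{eq:spectral}.
\end{proof}

\section{The Decomposition by Height}\label{sec:markov}
In this section $P_t$ is an arbitrary Markov semigroup and $1\le p\le2$. For bounded $h\in L^2_0$ we have $e_p(1+\epsilon h)=\frac{\epsilon^2}2\norm h_2^2+o(\epsilon^2)$, and the same holds for $P_th$. Such $h$ are dense in $L^2_0$, so
\begin{equation}\label{eq:linearisation}
\eta_p(t)\ge\eta_2(t)=\norm{P_t}^2_{L^2_0}.
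\end{equation}
We also note that, for $y\ge0$,
\begin{equation}\label{eq:psi_upper}
\psi_p(y)=(y-1)^2\int_0^1(1-s)(1-s+sy)^{p-2}ds\le(y-1)^2 .
\end{equation}

The next lemma shows that the additive constant in the definition of $\theta_p$ can be dropped for high tails, however small their mass. Put $F(y):=y^p$ if $p>1$, and $F(y):=y\log_+y$ if $p=1$.

\begin{lemma}\label{lem:tail}
Let $P=P_\tau$ satisfy $e_p(Pu)\le\gamma e_p(u)+c_0$ for all densities $u$, and let $\gamma'>\gamma>0$. There is $M\ge e^2$ such that
\[
\int F(Pk)\,d\pi\le\gamma'\int F(k)\,d\pi
\]
for every $k$ with values in $\{0\}\cup(M,\infty)$ and $\int k\,d\pi\le1$.
\end{lemma}

\begin{proof}
Write $\delta:=\int k\,d\pi\in(0,1]$. If $p>1$, the hypothesis gives $\norm{Pu}_p^p\le\gamma\norm u_p^p+c_1$ for some $c_1\ge0$. Take $u=k/\delta$ and use $\delta^p\le\delta\le M^{1-p}\norm k_p^p$. This gives $\norm{Pk}_p^p\le(\gamma+c_1M^{1-p})\norm k_p^p$, which suffices for large $M$.

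Let $p=1$. We claim that any $k$ with $0\le k\le H$, $H\ge1$, and mass $\delta\in(0,1]$ satisfies
\begin{equation}\label{eq:flat}
\int F(Pk)\,d\pi\le\delta(\gamma\log H+c_0+1).
\end{equation}
Put $v:=Pk/\delta$ and $\vartheta:=\int_{\{Pk>1\}}v\,d\pi$. If $\vartheta\le\gamma$, then \eqref{eq:flat} follows from $Pk\le H$. If $\vartheta>\gamma$, we use $v\log v\ge-1$ and $\log\delta\le0$:
\begin{align*}
\frac1\delta\int F(Pk)\,d\pi&=\int_{\{Pk>1\}}v\log v\,d\pi+\vartheta\log\delta\le e_1(v)+1+\gamma\log\delta\\
&\le\gamma\log\frac H\delta+c_0+1+\gamma\log\delta .
\end{align*}
This proves \eqref{eq:flat}.

Now let $M=e^J$ with an integer $J\ge2$, and let $k$ be as in the lemma. Write $k=\sum_{j\ge J}k^{(j)}$, where $k^{(j)}:=k\one_{\{e^j<k\le e^{j+1}\}}$ has mass $\delta_j$. Since $F$ is convex, $F(0)=0$ and $\sum_{j\ge2}j^{-2}<1$,
\[
F\Big(\sum_jy_j\Big)\le\sum_jj^{-2}F(j^2y_j)\le\sum_j\big(F(y_j)+2y_j\log j\big)\qquad(y_j\ge0).
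\]
With \eqref{eq:flat} we obtain, for $J$ large,
\[
\int F(Pk)\,d\pi\le\sum_{j\ge J}\big(\gamma(j+1)+c_0+1+2\log j\big)\delta_j\le\gamma'\sum_{j\ge J}j\delta_j\le\gamma'\int F(k)\,d\pi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
\textbf{Step 1: Decomposition.} Choose $\nu<\nu'<\omega(\theta_p)$ and $\tau>0$ with $\theta_p(\tau)<\gamma':=e^{-\nu'\tau}$. Let $P:=P_\tau$ and take $M$ from Lemma \ref{lem:tail}. For a density $u$ with $E:=e_p(u)<\infty$ define
\[
k_0:=u\one_{\{u>M\}},\qquad g_0:=u-1-k_0,
\]
and for $j\ge1$
\[
k_j:=(Pk_{j-1})\one_{\{Pk_{j-1}>M\}},\qquad g_j:=Pk_{j-1}-k_j .
\]
By induction,
\[
P^iu=1+G_i+k_i,\qquad G_i:=\sum_{j=0}^iP^{i-j}g_j,\qquad 1+G_i\ge0 .
\]

\textbf{Step 2: The size of the pieces.} We have $(y-1)^2\le c\psi_p(y)$ on $[0,M]$, and $1\le y\le F(y)\le c\psi_p(y)$ on $(M,\infty)$. Hence $\norm{g_0}_2^2+\int F(k_0)\,d\pi\le cE$. Lemma \ref{lem:tail} applies to every $k_j$, and $\norm{g_j}_2^2\le M\int k_{j-1}\,d\pi$ for $j\ge1$. Therefore
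\begin{equation}\label{eq:pieces}
\int k_j\,d\pi\le\int F(k_j)\,d\pi\le ce^{-\nu'j\tau}E,\qquad\norm{g_j}_2^2\le ce^{-\nu'j\tau}E .
\end{equation}

\textbf{Step 3: Summation.} Let $\Omega(t)$ be the supremum in \eqref{eq:markov}, and note that $\Omega(t)\ge e^{-\nu t}$. The mean of $G_i$ is $-\int k_i\,d\pi\in[-1,0]$. Subtracting from each $g_j$ its mean, we find from \eqref{eq:linearisation} and \eqref{eq:pieces} that
\begin{align*}
\norm{G_i}_2&\le\Big(\int k_i\,d\pi\Big)^{1/2}+\sum_{j=0}^i\eta_2\big((i-j)\tau\big)^{1/2}\norm{g_j}_2\\
&\le c\big(\Omega(i\tau)E\big)^{1/2}\sum_{j\ge0}e^{-(\nu'-\nu)j\tau/2}.
\end{align*}
Where $k_i=0$, \eqref{eq:psi_upper} gives $\psi_p(P^iu)\le G_i^2$. Elsewhere $1<P^iu\le\max(1+2|G_i|,3k_i)$, so $\psi_p(P^iu)\le4G_i^2+cF(k_i)$. Thus $\eta_p(i\tau)\le c\,\Omega(i\tau)$.

For $i\tau\le t<(i+1)\tau$ we have $\eta_p(t)\le\eta_p(i\tau)$ and $\Omega(i\tau)\le e^{\nu\tau}\Omega(t)$. This proves \eqref{eq:markov}. The formula for $\omega(\eta_p)$ follows, since $\eta_p\ge\max(\eta_2,\theta_p)$ always holds.

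\textbf{Step 4: Compact semigroups.} If $\pi(S_j)\to0$, multiplication by $\one_{S_j}$ tends to zero strongly on $L^2$. As $P_T^*$ is compact, $\norm{P_T\one_{S_j}}_{2\to2}=\norm{\one_{S_j}P_T^*}_{2\to2}\to0$. By interpolation with $L^1$, also $\norm{P_T\one_{S_j}}_{p\to p}\to0$ for $1<p\le2$. Every density satisfies $\pi(u>M)\le1/M$. So for each $\epsilon>0$ there is $M$ with $\norm{P_Tu}_p\le M+\epsilon\norm u_p$ for all densities $u$. Hence $\theta_p(T)=0$.
\end{proof}

\section{The Boltzmann Entropy}\label{sec:boltzmann}
We return to \eqref{eq:FP} under (A)--(C). Fix an envelope $a$, and let $T$ be given by Theorem \ref{thm:regularisation}. Let $N(t)$ be the operator norm in \eqref{eq:L1}. For $t>0$,
\[
N(t)=\sup_x\frac1{\jb x}\int\jb y\,|w^x_t(y)-1|\,\pi(dy).
\]
Here the supremum equals the essential supremum, because the integral is lower semicontinuous in $x$. The function $N$ is submultiplicative and, by \eqref{eq:gronwall}, locally bounded.

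\begin{theorem}\label{thm:two_sided}
For all $t\ge0$ we have $N(t)\ge\alpha(t)$, and
\begin{equation}\label{eq:two_sided}
N(t+1)^2\le c\,\eta_1(t),\qquad \eta_1(t+T)\le c\sup_{0\le s\le t}a(s)^2\eta_2(t-s).
\end{equation}
\end{theorem}

The upper bound rests on a reduction to fundamental solutions.

\begin{lemma}\label{lem:reduction}
For all $t\ge0$,
\[
\eta_1(t+T)\le c\,\eta_2(t)+c\sup_x\frac{e_1(w^x_{t+T})}{\jb x^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gaussian}, $U(x):=e^{2+\epsilon|x|^2}$ lies in $L^2$ for small $\epsilon>0$. Given a density $u$ with $E:=e_1(u)<\infty$, put
\[
k:=u\one_{\{u>U\}},\qquad v:=u-k,\qquad\delta:=\int k\,d\pi .
\]
On $\{u>U\}$ we have $\psi_1(u)\ge u(1+\epsilon|x|^2)\ge1$. Hence
\begin{equation}\label{eq:moment}
\delta\le E,\qquad\int\jb x^2k\,d\pi\le cE .
\end{equation}

We claim that $h:=v-(1-\delta)$, which has mean zero, satisfies
\begin{equation}\label{eq:bulk}
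\norm h_{4/3}^2\le c(1-\delta)E .
\end{equation}
If $\delta>\frac12$, then $E>\frac12$ and
\[
\norm h_{4/3}^2\le4\norm v_{4/3}^2\le4\norm v_1\norm v_2\le4(1-\delta)\norm U_2 .
\]
Suppose $\delta\le\frac12$. Since $\psi_1(y)\ge(y-1)^2/(2\max(1,y))$, we have $(v-1)^2\le2U\psi_1(u)$ on $\{u\le U\}$. This also holds on $\{u>U\}$, where $v=0$. By H\"older's inequality, $\norm h_{4/3}^2\le4\norm{v-1}^2_{4/3}\le8\norm U_2E$. This proves \eqref{eq:bulk}.

The density $P_{t+T}u$ is a mixture of $P_{t+T}v/(1-\delta)$, with weight $1-\delta$, and of the $w^x_{t+T}$, with weights $k\,d\pi$. By convexity and \eqref{eq:psi_upper},
\[
e_1(P_{t+T}u)\le\frac{\norm{P_{t+T}h}_2^2}{1-\delta}+\int e_1(w^x_{t+T})\,k(x)\,\pi(dx),
\]
where the first term is absent if $\delta=1$. Theorem \ref{thm:regularisation} gives $\norm{P_{t+T}h}_2^2\le c\,\eta_2(t)\norm h_{4/3}^2$. The lemma now follows from \eqref{eq:moment} and \eqref{eq:bulk}.
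\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two_sided}]
We have $\E|X^x_t|\le N(t)\jb x+\int|y|\,d\pi$. Letting $|x|\to\infty$ and using \eqref{eq:gronwall} gives $N(t)\ge\alpha(t)$.

Under \eqref{eq:gaussian}, the weighted Pinsker inequality of Bolley and Villani \cite{BV} states that
\begin{equation}\label{eq:pinsker}
\Big(\int\jb y\,|w-1|\,d\pi\Big)^2\le c\,e_1(w)\qquad\text{for all densities }w .
\end{equation}
By \eqref{eq:kernel_entropy},
\begin{equation}\label{eq:kernel_decay}
e_1(w^x_{t+1})\le K\eta_1(t)\jb x^2 .
\end{equation}
Together these give the first inequality in \eqref{eq:two_sided}.

For the second we estimate $e_1(w^x_{t+T})$ in two cases.

\textit{Far case: $a(t)\jb x\ge1$.} By convexity, \eqref{eq:kernel_entropy}, and Jensen's inequality in \eqref{eq:envelope},
\begin{equation}\label{eq:far}
e_1(w^x_{t+T})\le e_1(w^x_{t+1})\le K\,\E\jb{X^x_t}^2\le c\,a(t)^2\jb x^2 .
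\end{equation}

\textit{Near case: $a(t)\jb x<1$.} Since $a(0)=1$, there is $s\in[0,t]$ with $a(s)\jb x=1$. By \eqref{eq:kernel_L2}, the function $h:=w^x_{s+T}-1$ satisfies $\norm h_2\le c$. Hence
\begin{equation}\label{eq:near}
e_1(w^x_{t+T})\le\norm{P_{t-s}h}_2^2\le c\,\eta_2(t-s)=c\,a(s)^2\eta_2(t-s)\jb x^2 .
\end{equation}
As $a(0)=\eta_2(0)=1$, Lemma \ref{lem:reduction} completes the proof.
\end{proof}

\section{The Convergence to Equilibrium in Entropy}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equilibrium and the spectrum were treated in \S\ref{sec:properties}. By \eqref{eq:spectral} and \eqref{eq:linearisation},
\[
\eta_2(t)=\norm{e^{Lt}-\Pi}^2_{L^2(f_\infty^{-1})}\asymp(1+t)^{2n}e^{-2\mu t}.
\]
Since $P_T$ is compact, Theorem \ref{thm:markov} applies with $\nu=2\mu$. It gives $\eta_2(t)\le\eta_p(t)\le c(1+t)^{2n}e^{-2\mu t}$.
\end{proof}

\begin{proof}[Proof of parts (i) and (ii) of Theorem \ref{thm:boltzmann}]
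On bounded time intervals, $\eta_1$ and $N$ are bounded above and away from zero. So only large $t$ matters. By \eqref{eq:linearisation} and Theorem \ref{thm:two_sided},
\begin{equation}\label{eq:lower}
\eta_1(t)\ge\max\big(\eta_2(t),c^{-1}\alpha(t+1)^2\big).
\end{equation}
With the envelope $e^{-\lambda t}$, $0<\lambda<\kappa$, Theorem \ref{thm:two_sided} gives
\[
\eta_1(t)\le c(1+t)^{2n}e^{-2\min(\mu,\lambda)t}.
\]
Part (i) follows from these two bounds and $\alpha(t)\ge e^{-\kappa t}$.

Now assume \eqref{eq:AL} and take $a(t)=(1+t)^me^{-\kappa t}$. Then
\[
\eta_1(t+T)\le c\sup_{0\le s\le t}(1+s)^{2m}e^{-2\kappa s}(1+t-s)^{2n}e^{-2\mu(t-s)} .
\]
This is at most $c(1+t)^{2m}e^{-2\kappa t}$ if $\mu>\kappa$, and at most $c(1+t)^{2(n+m)}e^{-2\mu t}$ if $\mu=\kappa$. The corresponding lower bounds follow from \eqref{eq:lower} and \eqref{eq:alpha}.

It remains to prove \eqref{eq:L1}. We claim that
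\begin{equation}\label{eq:claim}
\eta_1(t+T)\le c\,N(t+T+2)^2 .
\end{equation}
All norms on $\mathcal V$ are equivalent, so $\norm{P_t|_{\mathcal V}}\le cN(t)$. With \eqref{eq:spectral}, \eqref{eq:alpha} and $N\ge\alpha$, this yields
\begin{equation}\label{eq:N_dominates}
\eta_2(t)^{1/2}+a(t)\le c\,N(t+T+2).
\end{equation}
If $\mu<\kappa$, \eqref{eq:claim} follows from part (i). Let $\mu\ge\kappa$. By Lemma \ref{lem:reduction}, \eqref{eq:far} and \eqref{eq:N_dominates}, only the near case needs attention.

With $s$ and $h$ as in \eqref{eq:near}, write $h=h_1+h_2\in\mathcal V\oplus\mathcal W$. As $P_2$ is invertible on $\mathcal V$, we have $\norm g_2\le c\norm{P_2g}_1$ for $g\in\mathcal V$. Apply this to $g=P_{t-s}h_1$, and use \eqref{eq:spectral} twice for $h_2$:
\begin{align*}
\norm{P_{t-s}h}_2&\le c\norm{P_{t-s+2}h}_1+ce^{-\mu(t-s)}\\
&\le c\norm{w^x_{t+T+2}-1}_1+ce^{-\kappa(t-s)}a(s)\jb x
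\le c\big(N(t+T+2)+a(t)\big)\jb x .
\end{align*}
In view of \eqref{eq:near} and \eqref{eq:N_dominates}, this proves \eqref{eq:claim}.

For large $t$, \eqref{eq:claim} and submultiplicativity give $\eta_1(t)\le cN(t)^2$. Conversely, by \eqref{eq:two_sided} and \eqref{eq:claim},
\[
N(t)^2\le c\,\eta_1(t-1)\le c\,N(t+1)^2\le c\,\eta_1(t).\qedhere
\]
\end{proof}

\section{The Resonant Case}\label{sec:example}
Here we prove Theorem \ref{thm:boltzmann}(iii). Fix $n,m\ge0$ and a coupling parameter $\varsigma\in\{0,1\}$. Consider $Z=(X_0,\dots,X_m,Y_0,\dots,Y_n)$, driven by independent Brownian motions:
\begin{align*}
dX_i&=\big(-X_i+\tfrac12X_{i-1}-\Gamma\tanh X_i\big)dt+\sqrt2\,dB_i,&&0\le i\le m,\quad X_{-1}:=0,\\
dY_0&=\big(-Y_0+\varsigma\tanh X_m\big)dt+\sqrt2\,dB'_0,\\
dY_j&=\big(-Y_j+\tanh Y_{j-1}\big)dt+\sqrt2\,dB'_j,&&1\le j\le n .
\end{align*}
Subscripts in this section denote components, and $z=(x,y)$ is the starting point. The drift is a bounded perturbation of a linear one with $\kappa=1$ and defect $m$. It is odd, so $\pi$ is even. We choose $\Gamma$ so large that
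\[
\chi(x):=\Gamma\min_i\cosh^{-2}x_i\ge2m+3\qquad\text{whenever }\jb x^2\le4(2m+3).
\]
The idea is that $X$ returns slowly from infinity but mixes quickly. When $\varsigma=1$, it holds $Y$ out of equilibrium until it has returned.

\begin{proof}[Proof of part (iii) of Theorem \ref{thm:boltzmann}]
\textbf{Step 1: Upper bounds in $L^2$.} We first observe that
\begin{equation}\label{eq:gradient_principle}
\E\norm{\partial_zZ(t)}\le\varphi(t)\jb z^2\ \text{ for all }z\quad\Longrightarrow\quad\eta_2(t)\le c\,\varphi(t)^2 .
\end{equation}
Indeed, for $g\in C_c^\infty$ the hypothesis gives $|Q_tg(z)-Q_tg(0)|\le c_g\varphi(t)\jb z^3$. So $|\int gP_th\,d\pi|\le c_g\varphi(t)\norm h_2$ for $h\in L^2_0$. Finitely many such $g$ separate the points of $\mathcal V$, and \eqref{eq:spectral} gives the conclusion.

The symmetric part of the Jacobian of the vector field driving $X$ is at most $-(\frac12+\chi)\II$. The generator $\mathcal A$ of $X$ satisfies $\mathcal A\jb x^2\le2m+3-\jb x^2$. By the choice of $\Gamma$ it follows that $(\mathcal A-\chi)\jb x^2\le-\frac34\jb x^2$. It\^o's formula now gives
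\[
\E\norm{\partial_xX(t)}\le e^{-t/2}\,\E\exp\Big(-\int_0^t\chi(X(s))ds\Big)\le e^{-5t/4}\jb x^2 .
\]
By \eqref{eq:gradient_principle}, the equation for $X$ alone has spectral gap at least $\frac54$. Duhamel's formula and induction on $j$ give $\E|\partial_zY_j(t)|\le c(1+t)^je^{-t}\jb x^2$. Hence, for the whole system,
\begin{equation}\label{eq:example_L2}
\eta_2(t)\le c(1+t)^{2n}e^{-2t}.
\end{equation}

\textbf{Step 2: A lower bound on the mean of $Y_n$.} Start from $x=(R,0,\dots,0)$ and $y=(y_0,0,\dots,0)$, where $R\ge0$ and $0\le y_0\le1$. Let $Z^\pm$ be the solutions starting at $\pm z$ with the same noise. The scalar comparison principle, applied to one component after another, gives $Z^+\ge Z^-$ componentwise. Moreover $Z^-$ has the law of $-Z^+$. In particular
\[
\E\tanh X_m^+=\tfrac12\E\big(\tanh X_m^+-\tanh X_m^-\big)\ge0 .
\]

By Duhamel's formula $Y_j^\pm=\zeta_j+F_j^\pm$, where $\zeta_j(t):=\sqrt2\int_0^te^{-(t-s)}dB'_j$ and $-1\le F_j^-\le F_j^+\le1$. The Gaussian $\zeta_j$ is centred, has variance at most $1$, and is independent of $(F_j^+,F_j^-)$. So, with an absolute constant $c_*>0$,
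\[
\E\tanh Y_j^+\ge\tfrac12\,\E\big[\cosh^{-2}(1+|\zeta_j|)\big]\,\E\big(F_j^+-F_j^-\big)\ge c_*\,\E Y_j^+ .
\]
Inserting this successively in the equations for the means, we obtain
\begin{equation}\label{eq:mean}
\E Y_n(t)\ge\frac{c_*^n}{n!}\Big(y_0t^ne^{-t}+\varsigma\int_0^t(t-s)^ne^{-(t-s)}\,\E\tanh X_m(s)\,ds\Big).
\end{equation}

Take $R=0$ and $y_0=1$. Since $\int y_n\,d\pi=0$ and $w_T^z\in L^2$, we have $\E Y_n(t+T)\le c\,\eta_2(t)^{1/2}$. With \eqref{eq:example_L2} and \eqref{eq:mean}, this gives $\eta_2(t)\asymp(1+t)^{2n}e^{-2t}$. So for both values of $\varsigma$, the operator $L$ has $\mu=1$ and defect $n$.

\textbf{Step 3: For $\varsigma=1$ the defects add.} The difference
\[
X_m(s)-R\,\frac{(s/2)^m}{m!}e^{-s}
\]
is bounded in mean square, uniformly in $s$ and $R$. For $t\ge4$ take $y_0=0$ and $R=\Lambda t^{-m}e^{t/2}$. If the constant $\Lambda$ is large enough, then $\E\tanh X_m(s)\ge\frac12$ for $s\in[\frac t2,\frac t2+1]$. By \eqref{eq:mean}, $\E Y_n(t)\ge c^{-1}t^ne^{-t/2}$. Now \eqref{eq:pinsker} and \eqref{eq:kernel_decay} give
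\[
t^{2n}e^{-t}\le c\,e_1(w^z_t)\le c\,\eta_1(t-1)\,t^{-2m}e^{t}.
\]
Hence the upper bound in \eqref{eq:resonance} is attained.

\textbf{Step 4: For $\varsigma=0$ they do not.} Now $X$ and $Y$ are independent, and each has its own coefficient, $\eta_1^X$ and $\eta_1^Y$. Part (ii) and Step 1 give $\eta_1^X(t)\le c(1+t)^{2m}e^{-2t}$. The process $Y$ has the envelope $e^{-t}$ and satisfies \eqref{eq:example_L2}, so Theorem \ref{thm:two_sided} gives $\eta_1^Y(t)\le c(1+t)^{2n}e^{-2t}$. The Boltzmann entropy is additive on products, so by \eqref{eq:kernel_decay}
\[
e_1(w^z_{t+1})\le c\big(\eta_1^X(t)+\eta_1^Y(t)\big)\jb z^2 .
\]
By Lemma \ref{lem:reduction}, the lower bound in \eqref{eq:resonance} is attained.
\end{proof}

\section{Final Remarks}\label{sec:final}
For a linear drift the pairs $(\mu,n)$ and $(\kappa,m)$ coincide, which hides the fact that two mechanisms are at work. With a nonlinear drift they separate. The $p$-entropies with $p>1$ depend only on the spectrum of $L$, while the Boltzmann entropy also depends on how fast mass returns from infinity.

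Two questions are not settled here. First, if $\mu\ge\kappa$ and $b$ is not asymptotically linear, we have found only the exponential rate of $\eta_1$. Second, condition (C) confines the nonlinearity to the range of $\D$. For other hypoelliptic equations Theorem \ref{thm:markov} still applies, but compactness has to be obtained by other means.

\appendix
\section{The Spectrum is Not Empty}\label{app}
A compact non-symmetric semigroup can have a generator with empty spectrum. We rule this out with a trace argument, which does not use Theorem \ref{thm:spectral}.

\begin{lemma}\label{lem:nonempty}
Assume {\rm(A)--(C)}. For small $t>0$, the operator $Q_{2t}$ has a non-zero eigenvalue on the complexification of $L^2_0$.
\end{lemma}

\begin{proof}
Let $p_t(x,\cdot)$ be the Lebesgue density of $X^x_t$. Let $G$ solve $dG=-\C G\,dt+\sigma dB$ with $G_0=0$, and let $\varphi_t$ be the density of $G_t$, a centred Gaussian of covariance $\W_t$.

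\textbf{Step 1: Comparison with a Gaussian.} Let $\phi$ be a path with $\phi(0)=x$ and $\dot\phi+b(\phi)=\sigma v$, where $|v|\le V$. Then $Y:=X^x-\phi$ solves
\[
dY=-\C Y\,ds+\sigma\big(dB-\vartheta(s,Y)\,ds\big),\qquad|\vartheta(s,y)|\le c|y|+V .
\]
Its Girsanov density with respect to $G$ is $R=e^{\mathcal M-[\mathcal M]/2}$, where $\mathcal M:=-\int_0^t\vartheta(s,G_s)\cdot dB$ and $[\mathcal M]$ is its quadratic variation. The Cauchy-Schwarz inequality gives $\E R^2\le(\E e^{6[\mathcal M]})^{1/2}$. Therefore
\begin{equation}\label{eq:comparison}
p_t(x,\phi(t)+y)=\varphi_t(y)h(y),\qquad\int(h-1)^2\varphi_t\,dy\le\epsilon_V(t),
\end{equation}
where
\[
\epsilon_V(t):=\Big(\E\exp\Big(6\int_0^t(c|G_s|+V)^2ds\Big)\Big)^{1/2}-1\longrightarrow0\qquad\text{as }t\to0 .
\]

\textbf{Step 2: A Hilbert-Schmidt bound.} With $\lambda,\tau$ as in \eqref{eq:onestep}, put $\rho(x):=\int_0^\tau e^{\lambda s}|\Phi_s(x)|\,ds$. This function is Lipschitz and $\rho(x)\ge c^{-1}|x|-c$. By \eqref{eq:onestep},
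\[
\frac d{dt}\rho(\Phi_t(x))=-\lambda\rho(\Phi_t(x))+e^{\lambda\tau}|\Phi_{t+\tau}(x)|-|\Phi_t(x)|\le c-\lambda\rho(\Phi_t(x)).
\]
Apply \eqref{eq:comparison} with $\phi(s)=\Phi_s(x)$ and $V=0$. For small $t$, with constants $c_t$ depending on $t$,
\[
\int p_t(x,y)^2e^{2\rho(y)}dy\le c_t\,e^{2\rho(\Phi_t(x))}\le c_t\exp\big(2e^{-\lambda t}\rho(x)\big).
\]
So $Q_t$ is Hilbert-Schmidt on $\mathcal H:=L^2(e^{-2\rho}dx)$. It maps $\mathcal H$ to functions of at most exponential growth, and these lie in $L^2(\pi)$ by \eqref{eq:gaussian}. In particular $Q_{2t}$ is of trace class on $\mathcal H$, with
\[
\operatorname{tr}Q_{2t}=\iint p_t(x,y)p_t(y,x)\,dx\,dy .
\]

\textbf{Step 3: The trace exceeds $1$.} First, $\W_{2t}\le c\W_t$ for $t\le1$. Indeed, by the Cayley-Hamilton theorem the components of $s\mapsto\sigma e^{-st\C^T}\xi$ solve a monic linear ODE of order $d$ whose coefficients are bounded for $t\le1$. By compactness of the sets of coefficients and of normalised initial data, the $L^2(0,2)$ and $L^2(0,1)$ norms of such solutions are uniformly comparable.

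Since $\W_{2t}=\W_t+e^{-\C t}\W_te^{-\C^Tt}$, the ellipsoid $\mathcal E:=\{y\mid y^T\W_t^{-1}y\le1\}$ satisfies $e^{-\C t}\mathcal E\subset c\,\mathcal E$. Hence
\[
\varphi_t\ge\frac{c_1}{|\mathcal E|}\qquad\text{on }\mathcal E-e^{-\C t}\mathcal E,
\]
with $c_1>0$ independent of $t\le1$.

The subspace $\{x_0\mid\C x_0\in\operatorname{ran}\D\}$ has dimension at least $\operatorname{rank}\D\ge1$. Fix $x_0$ in it. For $x\in x_0+\mathcal E$, the path $\phi(s):=x_0+e^{-\C s}(x-x_0)$ satisfies $\dot\phi+b(\phi)=\C x_0+\sigma r(\phi)$. So Step 1 applies, with $V$ depending only on $x_0$. By Chebyshev's inequality, the set of $y\in x_0+\mathcal E$ with $p_t(x,y)<c_1/(2|\mathcal E|)$ has measure at most $4\epsilon_V(t)|\mathcal E|/c_1$. For small $t$ this is at most $|\mathcal E|/4$.

It follows that $p_t(x,y)p_t(y,x)\ge c_1^2/(4|\mathcal E|^2)$ on at least half of $(x_0+\mathcal E)^2$. This set therefore contributes at least $c_1^2/8$ to the trace. Choose more than $8/c_1^2$ distinct points $x_0$. For small $t$ the corresponding sets are disjoint, and so $\operatorname{tr}Q_{2t}>1$.

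\textbf{Step 4: Conclusion.} By Lidskii's theorem \cite{Simon}, the trace is the sum of the eigenvalues, counted with algebraic multiplicity. The constant function accounts for only $1$. So there is a finite dimensional $Q_{2t}$-invariant subspace $\mathcal U\subset\mathcal H$, of dimension at least two, on which $Q_{2t}$ is invertible. By Step 2, $\mathcal U=Q_{2t}\mathcal U\subset L^2(\pi)$. Then $\mathcal U\cap L^2_0$ is non-trivial and invariant, and it contains the required eigenvector.
\end{proof}

\end{document}
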